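\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{definition}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Tr}{\mathcal{T}}
\newcommand{\dn}{\partial_{\mathbf{n}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator{\Obs}{Obs}

\title{An elementary proof of quantitative unique continuation in optimal time for waves across an interface}
\author{Claude}
\date{Autonomous unpublished manuscript}

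\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Filippas's logarithmic stability estimate for the operator $\partial_t^2-\dive_g(c\nabla_g\cdot)$, where $c$ jumps across a hypersurface. We obtain the full statement: optimal time, optimal modulus, interior or boundary observation, and no condition on the shape of the interface or the sign of the jump. The proof uses only elliptic Carleman estimates, which we derive by integration by parts, and one subharmonic function, which records the exponential size of the Gaussian transform of the wave. It needs no pseudodifferential calculus and no earlier unique continuation theorem. In particular it also reproves the estimate of Laurent and L\'eautaud for smooth coefficients.
\end{abstract}

\begin{center}\small\textbf{Keywords}\end{center}
\begin{quotation}\small\noindent
Wave equation, transmission problem, unique continuation, logarithmic stability, Carleman estimate, subharmonic function

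\medskip\noindent
\textbf{2020 Mathematics Subject Classification:} 35B60, 35L05, 93B07, 31A05
\end{quotation}

\tableofcontents

\section{Introduction}

Suppose that a wave of bounded energy is small in a region $\omega$ during a time $T$. Quantitative unique continuation asks how small it must then be everywhere, and how large $T$ has to be for such a conclusion.

For smooth time-independent coefficients, Robbiano \cite{Rob91,Rob95} proved uniqueness and stability in large time. He used a Gaussian transform in time, which turns the wave equation into an elliptic one. H\"ormander \cite{Hor92} brought the uniqueness time down to $\sqrt{27/23}$ times the optimal value. The optimal time was reached by Tataru \cite{Tat95}, through a Carleman estimate for the wave operator that contains a Gaussian Fourier multiplier. Bosi, Kurylev and Lassas \cite{BKL16} and Laurent and L\'eautaud \cite{LL19} made his theorem quantitative. The latter obtained the modulus $1/\log$, which cannot be improved in general \cite{Leb92}. See \cite{LL23} for an introduction and \cite{FO25} for explicit constants in a model geometry.

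In a layered medium the coefficients jump. Carleman estimates across a jump were obtained for parabolic operators under a sign condition in \cite{DOP02}, and for elliptic operators without one, by microlocal methods, in \cite{LRR10,LRL13}. For waves, Filippas \cite{Fil22} extended the estimate of \cite{LL19} to an arbitrary smooth interface. His proof is the only one we know of. It establishes a Carleman estimate of Tataru's type at the interface by a microlocal decomposition and a factorization. It then adapts the local estimates of \cite{LL19} to the interface, and uses the propagation theorems of \cite{LL19} elsewhere.

The purpose of this article is to show that Robbiano's elliptic reduction suffices for the whole result, including the optimal time and the optimal modulus.

\subsection{Setting and statement of the main result}

Let $(\M,g)$ be a smooth, compact, connected Riemannian manifold of dimension $n$, whose boundary may be empty. The interface is a smooth compact hypersurface $S\subset\operatorname{Int}\M$ without boundary, and $\M\setminus S$ is the disjoint union of two open sets $\Omega_\pm$. On $\Omega_\pm$ the coefficient $c$ equals a positive function $c_\pm\in C^\infty(\overline{\Omega}_\pm)$. We write $\dn$ for the derivative along a $g$-unit normal to $S$ or to $\partial\M$, and consider
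\begin{equation}\label{system}
\begin{cases}
\partial_t^2u-\dive_g(c\nabla_g u)=0 & \text{in }\R\times(\Omega_-\cup\Omega_+),\\
u\text{ and }c\,\dn u\text{ are continuous} & \text{across }\R\times S,\\
u=0&\text{on }\R\times\partial\M,\\
(u,\partial_tu)|_{t=0}=(u_0,u_1)\in H^1_0(\M)\times L^2(\M).
\end{cases}
\end{equation}
Let $\dist(x,y)$ be the infimum of the lengths, for the metric $c^{-1}g$, of the piecewise $C^1$ paths from $x$ to $y$ that meet $S$ finitely many times. For $E\subset\M$ put $\mathcal L(\M,E)=\sup_{x\in\M}\dist(x,E)$. These paths include the admissible paths of \cite{Fil22}, so our condition on $T$ is no more restrictive than the one there.

\begin{thm}[{\cite[Theorem 1.1]{Fil22}}]\label{main}
Let $\omega\subset\M$ be open and nonempty, and let $T>2\mathcal L(\M,\omega)$. There are $C,\kappa,\mu_0>0$ such that every solution of \eqref{system} satisfies, for all $\mu\geq\mu_0$,
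\[
\|(u_0,u_1)\|_{L^2\times H^{-1}}\leq Ce^{\kappa\mu}\|u\|_{L^2((0,T)\times\omega)}+\frac C\mu\|(u_0,u_1)\|_{H^1\times L^2}.
\]
If $\Gamma\subset\partial\M$ is open and nonempty and $T>2\mathcal L(\M,\Gamma)$, the same statement holds with $\|\dn u\|_{L^2((0,T)\times\Gamma)}$ in place of $\|u\|_{L^2((0,T)\times\omega)}$.
\end{thm}

Optimizing in $\mu$ gives the logarithmic form of this estimate, and the duality argument of \cite{Rob95} gives the cost $e^{C/\epsilon}$ of approximate control. We refer to \cite[Section 1.1]{Fil22} for these consequences.

\begin{remark}
Our proof bypasses the hyperbolic Carleman estimate of \cite{Fil22} and does not recover it. Apart from the spectral theorem and the trace theorem, it relies only on the classical facts listed in Appendix~\ref{appendix}.
\end{remark}

\subsection{Strategy of the proof and organization of the paper}

\subsubsection{The Carleman estimate}

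We need Carleman estimates only for the elliptic operator $\partial_s^2+\dive_g(c\nabla_g\cdot)$. They are stated in Section~\ref{sec:carleman} and proved in Section~\ref{sec:proof}. All of them come from one classical integration by parts; see \cite{FI96}, or \cite[Lemma 2.1]{FO25} for a geometric form.

At the interface we use a weight whose normal derivative has a large jump. This weight, and in essence the resulting estimate, are due to Le Rousseau and Robbiano \cite{LRR10} and Le Rousseau and Lerner \cite{LRL13}. A proof by Fourier transform and partition of unity is given in \cite{DFLVW17}, and an elementary approach to the parabolic case is proposed in \cite{LZ13}. Our proof rests on the following observation. On the side from which information comes, the only boundary term with a bad sign is the tangential gradient of the trace. Ordinary $H^2$ regularity in a layer of width $1/\tau$ reduces it to the $L^2$ norm of the trace, which a large slope absorbs.

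\subsubsection{Using the Carleman estimate}

In Section~\ref{sec:quant} we consider the Gaussian transform $U_\lambda(z,x)$ of a wave whose observation is exponentially small in $\lambda$. We define a function $\Phi$ such that $e^{\lambda\Phi(z,x)}$ is the best bound for $U_\lambda$ near $(z,x)$. Theorem~\ref{main} reduces to the qualitative statement that $\Phi(0,\cdot)<0$, so no constants have to be followed through an iteration. The idea of propagating only exponential smallness at low time frequencies, changing the Gaussian parameter along the way, comes from \cite{LL19}, which builds on a proposal of Tataru.

The main point is the identity $\Phi(t,x)=-\ell(t,x)^2$, where $\ell(t,x)$ is the distance from $t$ to the real zeros of $\Phi(\cdot,x)$. Its proof borrows the Hopf lemma argument used for Kashiwara's watermelon theorem; see \cite{Sjo82,Hor93}. By this identity, any gain in the decay of $U_\lambda$ at one time pushes back the nearest zero. We may therefore apply the elliptic estimate at a time very close to that zero. The weight is then $k(x)^2-s^2$ with $k$ small, and the convexity condition on it becomes $|\nabla k|>1$. This gives the exact speed of propagation.

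\subsection{Some notations and definitions}

Let $A\geq0$ be the self-adjoint operator on $L^2(\M)$ defined by the form $\int c|\nabla_gu|_g^2$ on $H^1_0(\M)$. It has compact resolvent, and \eqref{system} means $\partial_t^2u+Au=0$. The norms of $H^1_0$ and $H^{-1}$ are equivalent to $\|(1+A)^{\pm1/2}\cdot\|_{L^2}$.

On $\R_s\times\M$ we use the operator and the metric
\[
L=\partial_s^2+\dive_g(c\nabla_g\cdot),\qquad G=ds^2+c^{-1}g .
\]
From now on $\nabla$, $\dive$, $\Delta$, the Hessian $\psi''$, and the inner products and lengths of vectors refer to $G$. They are computed separately on each side of the interface, as is $L$. Thus $L-\Delta$ is a first order operator with bounded real coefficients.

We denote by $\W$ the space of functions on $\R\times\M$ that are smooth on each $\R\times\overline\Omega_\pm$ and satisfy the transmission and Dirichlet conditions of \eqref{system}. An unlabelled norm $\|\cdot\|$ is an $L^2$ norm in $(s,x)$.

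\section{The Carleman estimate}\label{sec:carleman}

\subsection{Local setting}\label{local}

Fix $x_0\in\M$ and a hypersurface $H$ through $x_0$, as follows. If $x_0\in S$ we take $H=S$, and if $x_0\in\partial\M$ we take $H=\partial\M$. Otherwise $H$ is any smooth local hypersurface, viewed as an interface with no jump.

Take normal geodesic coordinates $(x',x_n)$ for $g$, centered at $x_0$, in which $H=\{x_n=0\}$. At the boundary, $\M=\{x_n\geq0\}$. In the other cases \emph{either} side of $H$ may be chosen as $\{x_n>0\}$. We write $X=(s,x)$, $X'=(s,x')$ and $\Sigma=\R\times H$, and $|X|$, $|X'|$ are Euclidean norms. Multiplication by a smooth function $\chi$ with $\partial_{x_n}\chi=0$ on $\Sigma$ preserves the conditions defining $\W$.

We say that a smooth real function $\psi$ satisfies the \emph{convexity condition} if there is $m\in\R$ such that, at $X=0$,
\begin{equation}\label{convex}
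\psi''+mG\ \text{ is positive definite}\qquad\text{and}\qquad\psi''(\nabla\psi,\nabla\psi)>m|\nabla\psi|^2 .
\end{equation}
Set
\[
\psi_\alpha=\alpha x_n+\beta|\alpha|x_n^2-|X'|^2 .
\]
We fix $\beta>0$ so that $\psi_\alpha$ satisfies \eqref{convex} on each side of $\Sigma$ whenever $|\alpha|\geq1$. This is possible because, at the origin, $\nabla\psi_\alpha$ is a nonzero normal vector, and $\psi_\alpha''-2\beta|\alpha|\,dx_n^2$ has norm at most $C_0|\alpha|$ with $C_0>0$ independent of $\alpha$ and $\beta$. It suffices to take $m=2C_0|\alpha|$ and $2\beta\inf c>3C_0$.

\subsection{Statement of the estimate}

In the case of interior observation we put $\Gamma=\emptyset$.

\begin{definition}
A real function $\psi$, continuous near $X=0$, is a \emph{Carleman weight at $x_0$} if there are a continuous function $\tilde\psi$ with $\tilde\psi(0)=\psi(0)$, a neighborhood $V$ of $0$ and $C,\tau_0>0$ such that
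\begin{equation}\label{carleman}
\|e^{\tau\tilde\psi}w\|\leq C\|e^{\tau\psi}Lw\|+C\|e^{\tau\psi}\dn w\|_{L^2(\R\times\Gamma)}
\end{equation}
for all $\tau\geq\tau_0$ and all $w\in\W$ supported in $V$.
\end{definition}

A positive multiple of a Carleman weight is again a Carleman weight.

\begin{thm}\label{thm:carleman}
The following functions are Carleman weights at $x_0$.
\begin{enumerate}
\item[(a)] For $x_0\notin S\cup\partial\M$: every smooth $\psi$ satisfying \eqref{convex}.
\item[(b)] For every $x_0$: the function $\psi$ equal to $\psi_\alpha$ on $\{x_n\geq0\}$ and to $\psi_1$ on $\{x_n\leq0\}$, provided $\alpha\geq1$ is large enough.
\item[(c)] For $x_0\in\Gamma$: the function $\psi_{-1}$.
\end{enumerate}
\end{thm}

\section{Proof of Theorem~\ref{thm:carleman}}\label{sec:proof}

Since $L$ is real, we may assume that $w$ is real. In this section integrals are taken for the measures induced by $G$, which only replaces the norms by equivalent ones.

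\subsection{The estimate on one side}

\begin{lem}\label{oneside}
Let $Y$ be one of the sides $\{\pm x_n\geq0\}$, with inward $G$-unit normal $\nu$, or a full neighborhood of $0$ in which $c$ is smooth. Let $\psi\in C^\infty(Y)$ satisfy \eqref{convex}. For $w\in C^\infty(Y)$ supported close enough to $0$ and for $\tau$ large, $v=e^{\tau\psi}w$ satisfies
\begin{equation}\label{basic}
C^{-1}\tau^3\|v\|_Y^2+\tau^2\|\nabla\psi\cdot\nabla v\|_Y^2+\tau\int_{\Sigma}\mathcal B\leq\|e^{\tau\psi}Lw\|_Y^2 .
\end{equation}
The boundary term is absent if $Y$ is a full neighborhood. Otherwise, with $\nabla'$ the gradient along $\Sigma$ and $b=\Delta\psi+2m$,
\begin{equation}\label{B}
\mathcal B=\partial_\nu\psi\,\big((\partial_\nu v)^2-|\nabla'v|^2+\tau^2|\nabla\psi|^2v^2\big)+\partial_\nu v\,\big(2\nabla'\psi\cdot\nabla'v+bv\big).
\end{equation}
\end{lem}

\begin{proof}
Put $N=\|\nabla v\|_Y^2+\tau^2\|v\|_Y^2$ and
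\[
Q_2v=\Delta v+\tau^2|\nabla\psi|^2v,\qquad Q_1v=-2\tau\nabla\psi\cdot\nabla v-\tau bv .
\]
Then $e^{\tau\psi}Lw=Q_2v+Q_1v+O(|\nabla v|+\tau|v|)$. Using $(p+q)^2\geq\frac12p^2-q^2$ twice, we get
\begin{equation}\label{square}
\|e^{\tau\psi}Lw\|_Y^2\geq\tfrac12\|Q_2v+Q_1v\|_Y^2-CN\geq\tau^2\|\nabla\psi\cdot\nabla v\|_Y^2+\int_YQ_2v\,Q_1v-C'N .
\end{equation}
We have $2\nabla v\cdot\nabla(\nabla\psi\cdot\nabla v)=2\psi''(\nabla v,\nabla v)+\nabla\psi\cdot\nabla|\nabla v|^2$. The divergence theorem therefore gives
\begin{align*}
-2\int_Y\Delta v\,\nabla\psi\cdot\nabla v&=\int_Y\big(2\psi''(\nabla v,\nabla v)-\Delta\psi|\nabla v|^2\big)+\int_\Sigma\big(2\partial_\nu v\,\nabla\psi\cdot\nabla v-\partial_\nu\psi|\nabla v|^2\big),\\
-\int_Y bv\,\Delta v&=\int_Y\big(b|\nabla v|^2+v\nabla b\cdot\nabla v\big)+\int_\Sigma bv\,\partial_\nu v,\\
-2\int_Y|\nabla\psi|^2v\,\nabla\psi\cdot\nabla v&=\int_Y\big(2\psi''(\nabla\psi,\nabla\psi)+\Delta\psi|\nabla\psi|^2\big)v^2+\int_\Sigma\partial_\nu\psi|\nabla\psi|^2v^2 .
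\end{align*}
By the choice of $b$, it follows that
\begin{align*}
\int_YQ_2v\,Q_1v={}&2\tau\int_Y\big(\psi''(\nabla v,\nabla v)+m|\nabla v|^2\big)+2\tau^3\int_Y\big(\psi''(\nabla\psi,\nabla\psi)-m|\nabla\psi|^2\big)v^2\\
&+\tau\int_\Sigma\mathcal B+O(N).
\end{align*}
Condition \eqref{convex} persists near $0$, so the first two terms add up to at least $C^{-1}\tau N$. Insert this in \eqref{square} and take $\tau$ large.
\end{proof}

Lemma~\ref{oneside} proves (a), with $\tilde\psi=\psi$. If $x_0\in\partial\M$, then $v=0$ on $\Sigma$, so $\mathcal B=\partial_\nu\psi\,(e^{\tau\psi}\partial_\nu w)^2$. For $\psi=\psi_\alpha$ with $\alpha\geq1$ this is nonnegative, which proves (b) at boundary points. For $\psi=\psi_{-1}$ we move this term to the right of \eqref{basic} and obtain (c).

\subsection{Crossing the interface}

It remains to prove (b) when $x_0\notin\partial\M$. Let $\psi\geq\psi_1$ be the weight in (b), and take $\tilde\psi=\psi_1$. Note that all the $\psi_\alpha$ equal $\psi_0=-|X'|^2$ on $\Sigma$. Put
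\[
v=e^{\tau\psi_1}w,\qquad F=\|e^{\tau\psi}Lw\|^2,\qquad p=e^{\tau\psi_0}\partial_\nu w|_\Sigma,\qquad
\Tr=\|p\|_\Sigma^2+\|\nabla'v\|_\Sigma^2+\tau^2\|v\|_\Sigma^2,
\]
where traces and $L^2$ norms on $\Sigma$ are taken from the side $\{x_n>0\}$. The constants in Steps 1 and 2 do not depend on $\alpha$.

\medskip\noindent\textbf{Step 1: The traces control the interior.}
Apply Lemma~\ref{oneside} with the weight $\psi_1$ on both sides. By the transmission conditions, both boundary integrals are $O(\Tr)$. Hence
\begin{equation}\label{step1}
\tau^3\|v\|^2+\tau^2\|\nabla\psi_1\cdot\nabla v\|^2\leq C(F+\tau\Tr).
\end{equation}
It now suffices to prove that $\tau\Tr\leq CF$.

\medskip\noindent\textbf{Step 2: The tangential gradient.}
Let $\tilde v=e^{-\tau|x_n|}v$, and integrate the divergence of $e^{-2\tau|x_n|}v^2\nabla\psi_1$ over each side. Since $\nabla x_n\cdot\nabla\psi_1\geq C^{-1}$ near $0$, we find
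\[
\tau\|\tilde v\|^2\leq C\big(\|v\|_\Sigma^2+\|\tilde v\|\,\|\nabla\psi_1\cdot\nabla v\|+\|\tilde v\|^2\big).
\]
For large $\tau$, Young's inequality and \eqref{step1} give
\begin{equation}\label{layer}
\tau^4\|\tilde v\|^2\leq C\big(\tau^3\|v\|_\Sigma^2+\tau^2\|\nabla\psi_1\cdot\nabla v\|^2\big)\leq C(F+\tau\Tr).
\end{equation}
Now set
\[
f=\rho w,\qquad\rho=\frac{e^{\tau\psi_0}}{\cosh(2\tau x_n)}\leq2e^{\tau\psi_1-\tau|x_n|}.
\]
As $\rho$ is even in $x_n$, we have $f\in\W$. Also $|f|\leq2|\tilde v|$, and $f=v$ on $\Sigma$. Derivatives of $\rho$ of order $j\leq2$ are $O(\tau^j\rho)$, so
\[
\|Lf\|\leq2F^{1/2}+C\tau\|\nabla f\|+C\tau^2\|f\|.
\]
Green's formula gives $\|\nabla f\|^2\leq C\|Lf\|\,\|f\|$, so the middle term is at most $\frac12\|Lf\|+C\tau^2\|f\|$. By the trace theorem, the $H^2$ estimate \eqref{H2} and \eqref{layer},
\[
\|v\|^2_{H^{3/2}(\Sigma)}\leq C\big(\|Lf\|^2+\|f\|^2\big)\leq C\big(F+\tau^4\|f\|^2\big)\leq C(F+\tau\Tr).
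\]
Finally, $\tau|\xi|^2\leq\epsilon|\xi|^3+\epsilon^{-2}\tau^3$ for every $\epsilon>0$. Plancherel's theorem in $X'$, with $\epsilon$ small and fixed, yields
\begin{equation}\label{step2}
19\,\tau\|\nabla'v\|_\Sigma^2\leq\tfrac12(F+\tau\Tr)+C_1\tau^3\|v\|_\Sigma^2,
\end{equation}
with $C_1$ independent of $\alpha$.

\medskip\noindent\textbf{Step 3: Choice of the slope.}
Apply Lemma~\ref{oneside} on $\{x_n\geq0\}$ with the weight $\psi_\alpha$. On $\Sigma$ put $a=\partial_\nu\psi_\alpha=\alpha\sqrt c$. Near $0$ we have $a_0\leq a\leq2a_0$, where $a_0=\frac23a(0)$. We fix $\alpha$ so large that $a_0^2\geq1+C_1$.

The function $e^{\tau\psi_\alpha}w$ has trace $v$ and normal derivative $p+\tau av$. Since $\nabla'\psi_\alpha(0)=0$, close to $0$ and for large $\tau$ we have
\[
|2\nabla'\psi_\alpha\cdot\nabla'v+bv|^2\leq a^2\big(|\nabla'v|^2+\tau^2a^2v^2\big).
\]
Insert this in \eqref{B}, and use $|\nabla\psi_\alpha|\geq a$ and $(p+q)^2+q^2\geq\frac13(p^2+q^2)$:
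\[
\mathcal B\geq\frac a2\big((p+\tau av)^2+\tau^2a^2v^2-3|\nabla'v|^2\big)\geq\frac{a_0}6\big(p^2+\tau^2a_0^2v^2-18|\nabla'v|^2\big).
\]
By \eqref{basic}, $\tau\int_\Sigma\mathcal B\leq F$. As $a_0\geq1$, this gives
\[
\tau\Tr+(a_0^2-1)\tau^3\|v\|_\Sigma^2\leq6F+19\,\tau\|\nabla'v\|^2_\Sigma .
\]
With \eqref{step2} we obtain $\tau\Tr\leq13F$. Then \eqref{step1} gives \eqref{carleman}, and Theorem~\ref{thm:carleman} is proved.\qed

\section{The quantitative estimates}\label{sec:quant}

The wave flow is a group of bounded operators on $H^1_0\times L^2$ and on $L^2\times H^{-1}$. After translating time and renaming $T$, we may therefore assume that the observation is
\[
\Obs(u)=\|u\|_{L^2((-T,T)\times\omega)}\quad\text{or}\quad\Obs(u)=\|\dn u\|_{L^2((-T,T)\times\Gamma)},\qquad T>\mathcal L(\M,E),
\]
where $E=\omega$ or $E=\Gamma$ respectively. By density and \eqref{hidden}, it suffices to treat data that are finite sums of eigenfunctions of $A$. We consider only such solutions from now on. They are entire in $t$ and piecewise smooth in $x$.

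\subsection{Some definitions and statement of the local result}

For $K\geq1$, let $\mathcal A_K$ be the set of pairs $(u,\lambda)$ such that
\[
\|(u_0,u_1)\|_{H^1\times L^2}\leq1,\qquad\lambda\geq K,\qquad\Obs(u)\leq e^{-K\lambda}.
\]
We say that a property of $(u,\lambda)$ holds \emph{eventually} if it holds on all of $\mathcal A_K$ for some $K$. The sets $\mathcal A_K$ decrease, so finitely many such properties eventually hold together. Moreover, for $N\geq1$,
\begin{equation}\label{rescale}
(u,\lambda)\in\mathcal A_{NK}\quad\Longrightarrow\quad(u,N\lambda)\in\mathcal A_K .
\end{equation}
Constants and neighborhoods below never depend on $(u,\lambda)$.

For $z=t+is\in\C$, define the Gaussian transform
\[
\mathcal G_\lambda f(z)=\sqrt{\frac\lambda\pi}\int_\R e^{-\lambda(z-r)^2}f(r)\,dr,\qquad U_\lambda(z)=\mathcal G_\lambda u(z)=e^{-A/(4\lambda)}u(z).
\]
The last equality is checked on each eigenfunction. Since $\partial_z^2U_\lambda=-AU_\lambda$, for every $t\in\R$ the function
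\[
w_t(s,x)=U_\lambda(t+is,x)\qquad\text{satisfies}\qquad w_t\in\W,\quad Lw_t=0 .
\]
If $f$ takes values in a Hilbert space and $\|f\|_{L^2(r,r+1)}\leq C(1+|r|)$ for all $r$, then
\begin{equation}\label{gauss}
\|\mathcal G_\lambda f(t+is)\|\leq C'\lambda^{1/2}e^{\lambda s^2}\big(\|f\|_{L^2(t-R,t+R)}+e^{-\lambda R^2}\big)
\end{equation}
for $\lambda\geq1$, locally uniformly in $t\in\R$ and $R\geq0$. Indeed, $|e^{-\lambda(z-r)^2}|=e^{\lambda s^2}e^{-\lambda(t-r)^2}$, and the last factor is at most $e^{-\lambda R^2}e^{-(|t-r|-R)^2}$ when $|t-r|\geq R$. The growth assumption holds for $u$ and $U_\lambda|_\R$ with values in $L^2(\M)$. By \eqref{hidden}, it also holds for $\dn u$ with values in $L^2(\Gamma)$.

\begin{definition}
For $(z,x)\in\C\times\M$, let $\Phi(z,x)\in[-\infty,+\infty)$ be the infimum of the $a\in\R$ for which there are neighborhoods $D$ of $z$ and $B$ of $x$ such that
\begin{equation}\label{defPhi}
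\sup_{\zeta\in D}\|U_\lambda(\zeta)\|_{L^2(B)}\leq e^{a\lambda}\qquad\text{eventually.}
\end{equation}
\end{definition}

By construction $\Phi$ is upper semicontinuous, and it is unchanged if a factor $C\lambda^{1/2}$ is allowed in \eqref{defPhi}. By the mean value inequality in $\zeta$, we may equally use the norm of $L^2(D\times B)$. By Cauchy's estimates and \eqref{cacc}, if $a>\Phi(z,x)$ then \eqref{defPhi} also holds for $\partial_zU_\lambda$ and $\nabla_gU_\lambda$, on smaller neighborhoods.

Taking $R=0$ in \eqref{gauss} gives
\begin{equation}\label{apriori}
\Phi(t+is,x)\leq s^2 .
\end{equation}
If $|t_0|<T$, taking $R=(T-|t_0|)/2$ gives a disc $D$ centered at $t_0$ and $\delta>0$ such that eventually
\begin{equation}\label{obs}
\sup_{D}\|U_\lambda\|_{L^2(\omega)}\leq e^{-\delta\lambda},\qquad\text{respectively}\qquad\sup_D\|\dn U_\lambda\|_{L^2(\Gamma)}\leq e^{-\delta\lambda}.
\end{equation}

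On $\R\times\M$ we have $\Phi\leq0$, so $\{\Phi=0\}$ is closed there. For real $t$, define
\[
\ell(t,x)=\inf\{|t-t'|:\ t'\in\R,\ \Phi(t',x)=0\}\in[0,+\infty],\qquad\theta(x)=\min\big(T,\ell(0,x)\big).
\]
Thus $\theta(x)$ is the largest $R\in[0,T]$ such that $\Phi(\cdot,x)<0$ on $(-R,R)$. The function $\theta$ is lower semicontinuous, because if $\Phi<0$ on $[-R,R]\times\{x\}$ then $\Phi<0$ near this compact set. Our aim is to show that $\theta>0$ everywhere.

\begin{thm}\label{thm:local}
The function $\theta$ has the following properties.
\begin{enumerate}
\item[(i)] $\theta=T$ on the observation set $E$.
\item[(ii)] In the setting of Section~\ref{local}, at any point $x_0$: if $\theta\geq R$ on $\{x_n>0\}$ near $x_0$, then $\theta(x_0)\geq R$.
\item[(iii)] Let $x_0\notin S\cup\partial\M$. If $h$ is smooth, $h\leq\theta$ near $x_0$ and $h(x_0)=\theta(x_0)>0$, then $|\nabla h(x_0)|\leq1$.
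\end{enumerate}
\end{thm}

Property (ii) says that no time is lost in crossing a hypersurface. Property (iii) says that elsewhere time is lost at a rate of at most one.

\subsection{Proof of Theorem~\ref{thm:local}}

The first lemma describes how $\Phi$ depends on time.

\begin{lem}\label{lem:time}
We have $\Phi(t+is,x)\leq s^2-\ell(t,x)^2$, with equality when $s=0$.
\end{lem}

\begin{proof}
Fix $x\in\M$ and $t_0\in\R$. If $\ell(t_0,x)=0$, then $\Phi(t_0,x)=0$ and \eqref{apriori} gives the result at $t_0$. Assume that $\ell(t_0,x)>0$.

\emph{The inequality.} Let $0<R<\ell(t_0,x)$. By compactness there are $\eta,\delta>0$ and a neighborhood $B$ of $x$ such that eventually $\|U_\lambda(r)\|_{L^2(B)}\leq e^{-\delta\lambda}$ for all real $r$ with $|r-t_0|\leq R+\eta$. Fix $N>1$. By \eqref{rescale}, the same bound eventually holds with $N\lambda$ in place of $\lambda$. Now
\[
U_\lambda=\mathcal G_{\lambda'}U_{N\lambda},\qquad\lambda'=\frac N{N-1}\lambda,
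\]
because $1/\lambda'+1/(N\lambda)=1/\lambda$. Applying \eqref{gauss} in $L^2(B)$ for $|t-t_0|<\eta$, we obtain
\[
\Phi(t_0+is,x)\leq\frac N{N-1}s^2-\min(N\delta,R^2).
\]
Let $N\to\infty$, and then $R\to\ell(t_0,x)$.

\emph{The function $\Phi(\cdot,x)$ is subharmonic} (or identically $-\infty$). Take a circle with center $z_0$ and a continuous function $q>\Phi(\cdot,x)$ on it. By compactness there are $\eta>0$ and a neighborhood $B$ of $x$ such that eventually
\[
\log\|U_\lambda(z+\zeta)\|_{L^2(B)}\leq\lambda q(z)\qquad\text{for $z$ on the circle and }|\zeta|<\eta .
\]
The left side is subharmonic in $z$. At $z=z_0$ it is therefore at most $\lambda$ times the mean of $q$, so $\Phi(z_0,x)$ is at most that mean. Letting $q$ decrease to $\Phi(\cdot,x)$ gives the sub-mean value inequality.

\emph{The equality.} We may assume that $\ell(t_0,x)$ is finite. After a real translation of the variable $z$, and possibly the change $z\mapsto-z$, a real zero of $\Phi(\cdot,x)$ nearest to $t_0$ is $0$, and $t_0>0$. Then $\ell(t,x)=t$ for $0\leq t\leq t_0$. The subharmonic function $\varphi(z)=\Phi(z,x)+t^2-s^2$ satisfies
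\[
\varphi(0)=0,\qquad\varphi\leq t^2\ \text{ on }\C,\qquad\varphi\leq0\ \text{ on the strip }\{0\leq t\leq t_0\}.
\]
We must show that $\varphi(t_0)=0$. If not, $\varphi$ is negative near $t_0$, hence in the whole open strip by the strong maximum principle. Put $r_0=t_0/2$. By comparison on the two boundary circles, there is $\epsilon>0$ such that
\[
\varphi(z)\leq\epsilon\log\frac{|z-r_0|}{r_0}\qquad\text{for }r_0/2\leq|z-r_0|\leq r_0 .
\]
Let $0<r<r_0/2$. On the arc $|z|=r$, $|\arg z|\leq\pi/3$, we have $r_0^2/4\leq|z-r_0|^2\leq r_0^2-r_0r/2$, so $\varphi\leq-\epsilon r/(4r_0)$. On the rest of the circle $|z|=r$ we have $\varphi\leq r^2$. Hence
\[
0=\varphi(0)\leq-\frac{\epsilon r}{12r_0}+r^2,
\]
which is false for small $r$.
\end{proof}

The second lemma turns a Carleman estimate into a maximum principle for $\Phi$.

\begin{lem}\label{lem:max}
Let $|t_0|<T$, and let $\psi$ be a Carleman weight at $x_0$, with $\psi(0)=0$ if $x_0\in\partial\M$. If
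\begin{equation}\label{negative}
\Phi(t_0+is,x)+\psi(s,x)<0
\end{equation}
for all $X=(s,x)\neq0$ near $0$, then \eqref{negative} also holds at $X=0$.
\end{lem}

\begin{proof}
Take a cutoff $\chi=\chi_1(X')\chi_2(x_n)$ with small support, where $\chi_1$ and $\chi_2$ equal $1$ near $0$. Then $\chi w_t\in\W$. The function $L(\chi w_t)$ is $O(|w_t|+|\nabla w_t|)$ and is supported in the compact set $\supp\nabla\chi$, on which \eqref{negative} holds. Cover this set by finitely many neighborhoods as in \eqref{defPhi}. We obtain $\delta>0$ and an open interval $I\ni t_0$ such that eventually
\[
\|e^{\lambda\psi}L(\chi w_t)\|\leq e^{-\delta\lambda}\qquad\text{for all }t\in I.
\]
The boundary term of \eqref{carleman} vanishes if $x_0\notin\partial\M$. Otherwise it equals $\|e^{\lambda\psi}\chi\,\dn w_t\|_{L^2(\R\times\Gamma)}$. By \eqref{obs} and $\psi(0)=0$, it satisfies a bound of the same form, provided $\supp\chi$ was chosen small enough.

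After decreasing $\delta$ and $I$, estimate \eqref{carleman} with $\tau=\lambda$ shows that eventually $\|e^{\lambda\tilde\psi}\chi w_t\|\leq Ce^{-\delta\lambda}$ for all $t\in I$. Near $0$ we have $\chi=1$ and $\tilde\psi\geq\psi(0)-\delta/2$. Integrating over $t\in I$ gives $\Phi(t_0,x_0)\leq-\psi(0)-\delta/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
(i) For $E=\omega$ this follows from \eqref{obs}. Let $x_0\in\Gamma$ and $|t_0|<T$. Near $0$ we have $\psi_{-1}\leq-|X|^2$ on $\{x_n\geq0\}$. By \eqref{apriori}, the Carleman weight $2\psi_{-1}$ satisfies \eqref{negative} for small $X\neq0$. Lemma~\ref{lem:max} gives $\Phi(t_0,x_0)<0$.

\smallskip
(ii) Let $|t_0|<R$, and note that $R\leq T$. Let $\psi$ be twice the weight of Theorem~\ref{thm:carleman}(b). On $\{x_n\leq0\}$ we have $\psi\leq-2|X|^2$ near $0$, so \eqref{negative} holds there for $X\neq0$. On $\{x_n>0\}$, Lemma~\ref{lem:time} gives
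\[
\Phi(t_0+is,x)\leq s^2-(R-|t_0|)^2,
\]
so \eqref{negative} holds near $0$ on this side as well. Lemma~\ref{lem:max} gives $\Phi(t_0,x_0)<0$.

\smallskip
(iii) If $\theta(x_0)=T$, then $h$ has a local maximum at $x_0$ and $\nabla h(x_0)=0$. Otherwise there is a real $t_1$ with $|t_1|=h(x_0)<T$ and $\Phi(t_1,x_0)=0$. For $0<\epsilon<h(x_0)$, let $t_0$ be the point between $0$ and $t_1$ at distance $\epsilon$ from $t_1$. Put
\[
k(x)=h(x)-|t_0|,\qquad\psi(s,x)=k(x)^2-s^2-|X|^4 .
\]
Near $x_0$ we have $\ell(t_0,x)\geq\ell(0,x)-|t_0|\geq k(x)>0$, and $\ell(t_0,x_0)=k(x_0)=\epsilon$. By Lemma~\ref{lem:time},
\[
\Phi(t_0+is,x)+\psi(s,x)\leq-|X|^4,\qquad\text{with equality at }X=0 .
\]
By Lemma~\ref{lem:max}, $\psi$ is not a Carleman weight at $x_0$. On the other hand, at the origin,
\[
\nabla\psi=2\epsilon\nabla h,\qquad\psi''=2\,dh\otimes dh-2\,ds^2+2\epsilon h'' .
\]
Suppose that $|\nabla h(x_0)|>1$, and choose $m$ with $2<m<2|\nabla h(x_0)|^2$. Then \eqref{convex} holds for small $\epsilon$, which contradicts Theorem~\ref{thm:carleman}(a).
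\end{proof}

\subsection{Propagation of information and end of the proof}

Property (iii) is an eikonal inequality in the viscosity sense \cite{CL83}. We integrate it by the usual comparison with a distance function.

\begin{prop}\label{lipschitz}
For all $x,y\in\M$ we have $|\theta(x)-\theta(y)|\leq\dist(x,y)$.
\end{prop}

\begin{proof}
\textbf{Step 1: Away from $S$ and $\partial\M$.}
Let $y\in\M^\circ=\M\setminus(S\cup\partial\M)$. Take a small normal geodesic ball for $c^{-1}g$, with center $y$ and radius $r_1$, relatively compact in $\M^\circ$. The radius can be chosen locally uniformly in $y$. In this ball the distance $d$ to $y$ is smooth away from $y$, and $|\nabla d|=1$. We claim that
\begin{equation}\label{cone}
\theta\geq\theta(y)-d\qquad\text{on }\{d<r_1\}.
\end{equation}

We may assume that $\theta(y)>0$. Let $r\in(0,r_1]$ be the largest radius such that $\theta>0$ on $\{d<r\}$. For $\epsilon>0$, the lower semicontinuous function
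\[
\theta+d+\frac{\epsilon d}{r-d}
\]
attains its minimum $m_\epsilon$ on $\{d<r\}$. At a minimum point other than $y$, the function $h=m_\epsilon-d-\epsilon d/(r-d)$ would touch $\theta$ from below with $|\nabla h|>1$, contrary to (iii). Hence $m_\epsilon=\theta(y)$. Letting $\epsilon\to0$ proves \eqref{cone} on $\{d<r\}$.

Suppose that $r<\min(r_1,\theta(y))$. Then (ii), applied with $H=\{d=r\}$, gives $\theta\geq\theta(y)-r>0$ on this sphere. By lower semicontinuity and compactness, $\theta>0$ on a larger ball, which contradicts the choice of $r$. So $r\geq\min(r_1,\theta(y))$. This proves \eqref{cone}, which is trivial where $d\geq\theta(y)$.

By subdivision we deduce that
\begin{equation}\label{path}
|\theta(\gamma(1))-\theta(\gamma(0))|\leq\operatorname{length}(\gamma)
\end{equation}
for every piecewise $C^1$ path $\gamma:[0,1]\to\M^\circ$.

\medskip\noindent\textbf{Step 2: The interface and the boundary.}
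Take a small open coordinate half-ball on one side of $S$ or of $\partial\M$. By \eqref{path}, $\theta$ is Lipschitz there, so it has a continuous extension $\bar\theta$ to the flat face. On this face, $\theta\leq\bar\theta$ by lower semicontinuity and $\theta\geq\bar\theta$ by (ii). Since this applies to both sides of $S$, the function $\theta$ is continuous on $\M$.

By continuity, \eqref{path} extends to paths in $\operatorname{Int}\M$ that meet $S$ finitely many times. If such a path is also allowed to meet $\partial\M$, push it into the interior by the flow of a vector field that points inward on $\partial\M$ and vanishes near $S$. As the flow time tends to $0$, the lengths and the endpoints converge. So \eqref{path} holds for all the paths defining $\dist$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{thm:local}(i) and Proposition~\ref{lipschitz}, we have $\theta\geq T-\mathcal L(\M,E)>0$ on $\M$. Hence $\Phi(0,x)<0$ for every $x$. Cover $\M$ by finitely many neighborhoods as in \eqref{defPhi}, for both $U_\lambda$ and $\partial_zU_\lambda$. We obtain $K$ and $\delta>0$ such that
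\[
\|e^{-A/(4\lambda)}u_0\|_{L^2}+\|e^{-A/(4\lambda)}u_1\|_{L^2}\leq e^{-\delta\lambda}\qquad\text{for all }(u,\lambda)\in\mathcal A_K .
\]
Let $\Pi$ be the spectral projector of $A$ on $[0,2\delta\lambda^2]$. On its range, $e^{A/(4\lambda)}$ has norm at most $e^{\delta\lambda/2}$. So for $(u,\lambda)\in\mathcal A_K$,
\[
\|\Pi(u_0,u_1)\|_{L^2\times H^{-1}}\leq Ce^{-\delta\lambda/2},\qquad
\|(1-\Pi)(u_0,u_1)\|_{L^2\times H^{-1}}\leq\frac C\lambda\|(u_0,u_1)\|_{H^1\times L^2},
\]
and therefore $\|(u_0,u_1)\|_{L^2\times H^{-1}}\leq C/\lambda$.

Now let $\|(u_0,u_1)\|_{H^1\times L^2}=1$ and $\mu\geq K$. Either $(u,\mu)\in\mathcal A_K$, and the bound just proved applies with $\lambda=\mu$, or $e^{K\mu}\Obs(u)>1$. In both cases
\[
\|(u_0,u_1)\|_{L^2\times H^{-1}}\leq Ce^{K\mu}\Obs(u)+\frac C\mu .
\]
By homogeneity this is the theorem, with $\kappa=\mu_0=K$.
\end{proof}

\appendix

\section{A few classical facts}\label{appendix}

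\noindent\textbf{Elliptic regularity.}
The eigenfunctions of $A$ are smooth on each $\overline\Omega_\pm$ and satisfy the transmission and Dirichlet conditions \cite[Chapter 4]{McL00}. In the setting of Section~\ref{local} with $x_0\notin\partial\M$, every $f\in\W$ supported in a fixed small neighborhood of $0$ satisfies
\begin{equation}\label{H2}
\|f\|_{H^2(\{x_n>0\})}+\|f\|_{H^2(\{x_n<0\})}\leq C\big(\|Lf\|+\|f\|\big).
\end{equation}
We recall the proof, for real $f$. Let $\partial$ be a coordinate derivative in $X'$. Multiply $Lf$ by $\partial^2f$, which is continuous across $\Sigma$, and integrate by parts for the measure $ds\,d\mathrm{vol}_g$. The interface terms cancel, and one more integration by parts in $\partial$ gives $\|\nabla\partial f\|\leq C(\|Lf\|+\|\nabla f\|)$. The expression of $Lf$ then bounds $\partial_{x_n}^2f$ on each side, and $\|\nabla f\|^2\leq C\|Lf\|\,\|f\|$.

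\medskip\noindent\textbf{Caccioppoli's inequality.}
If $B'\Subset B$ are relatively open subsets of $\M$ and $f$ is in the domain of $A$, then
\begin{equation}\label{cacc}
\|\nabla_gf\|_{L^2(B')}\leq C\big(\|Af\|_{L^2(B)}+\|f\|_{L^2(B)}\big).
\end{equation}
This follows by pairing $Af$ with $\chi^2f\in H^1_0(\M)$, where $\chi$ is supported in $B$ and equals $1$ on $B'$. We use it for $f=U_\lambda(z)$, for which $Af=-\partial_z^2U_\lambda(z)$.

\medskip\noindent\textbf{The normal trace of a wave.}
Solutions of \eqref{system} satisfy, uniformly in $r\in\R$,
\begin{equation}\label{hidden}
\|\dn u\|_{L^2((r,r+1)\times\partial\M)}\leq C\|(u_0,u_1)\|_{H^1\times L^2}.
\end{equation}
The usual proof \cite[Chapter I]{Lio88} multiplies the equation by $Z\bar u$, where the vector field $Z$ equals the unit normal on $\partial\M$, and uses conservation of energy. It applies unchanged here, because $Z$ can be chosen to vanish near $S$.

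\medskip\noindent\textbf{Subharmonic functions.}
If $f$ is holomorphic with values in a Hilbert space, then $\log\|f\|$ is subharmonic or identically $-\infty$. Indeed, it is upper semicontinuous and is the supremum of $\log|\langle f,e\rangle|$ over unit vectors $e$. We also use the strong maximum principle: a subharmonic function that attains its maximum in a connected open set is constant there.

\end{document}
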